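\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\cS}{\mathcal{S}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\demof}[1]{\noindent {\bf Proof of #1. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[A converse to Herz's theorem]{A converse to Herz's theorem \\ on convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact group. Herz proved that when $\G$ is amenable, the norm of a convolution operator on $L_2(\G)$ never exceeds its norm on $L_p(\G)$. We show that the validity of this inequality for all $p$ characterizes amenability. Every nonamenable group carries a finitely supported probability measure whose convolution norm is a strictly increasing function of $p$ across $p=2$. We also prove that any one fixed exponent $p \neq 2$ detects amenability, with an arbitrary constant in the inequality, if the direct powers of $\G$ are allowed. No free subgroups are needed. They are replaced by ground states of generic random walks and an entropy functional which measures their lack of symmetry.
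\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{{\bf Introduction}}

In 1971, Carl Herz extended to amenable groups the fact that every $L_p$ Fourier multiplier is an $L_2$ multiplier. Let $\lambda_p$ be the representation of a locally compact group $\G$ by left translations on $L_p(\G)$. A bounded measure $\mu$ acts by
$$\lambda_p(\mu) f(x) \, = \, \int_\G f(s^{-1}x) \, d\mu(s).$$
Write $\|\mu\|_{p \to p}$ for the norm of this operator and $p'$ for the exponent conjugate to $p$. For amenable $\G$ and $1<p<\infty$, the results of \cite{Herz} include the following:
\begin{itemize}
\item[{\bf i)}] {\bf Convolution norms.} Every bounded measure satisfies
\begin{equation} \label{Herz} \tag{H}
\|\mu\|_{2 \to 2} \, \le \, \|\mu\|_{p \to p}.
\end{equation}

\item[{\bf ii)}] {\bf Coefficients.} The Fourier algebra $A(\G) = A_2(\G)$ is contractively contained in the Fig\`a-Talamanca--Herz algebra $A_p(\G)$. This is the space of functions $s \mapsto \sum_k \langle \lambda_p(s) f_k, h_k \rangle$, normed by the infimum of $\sum_k \|f_k\|_p \|h_k\|_{p'}$.
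\end{itemize}
We refer to \cite{HR} for another approach and to \cite{Der} for a systematic account.

For abelian groups, \eqref{Herz} follows by interpolation from $\|\mu\|_{p \to p} = \|\mu\|_{p' \to p'}$. In general, duality only gives $\|\mu\|_{p \to p} = \|\check{\mu}\|_{p' \to p'}$, where $\check \mu$ is the image of $\mu$ under inversion. The norms of $\mu$ at $p$ and $p'$ may differ even on a finite group \cite{Herz2,Ob}, so Herz's theorem is not a formal one. Nor can its hypothesis be dropped. Lohou\'e \cite{Loh} found positive measures on noncompact semisimple Lie groups which convolve $L_p$ for just one exponent, and Pytlik \cite{Pyt} gave a construction of this kind on free groups. Such examples pass to any group with a closed nonabelian free subgroup.

This leaves the problem of whether amenability is necessary for \eqref{Herz}. The same issue arises for the canonical maps between reduced $L_p$ group algebras \cite{GT}. To our knowledge, no general result was available for nonamenable groups without free subgroups, like those in \cite{Ad,Mo,Ol}. The usual tests for amenability do not help. The criteria of Kesten and Day \cite{Day,Kes} say that $\|\mu\|_{p \to p} < 1$ for some symmetric probability measure, but symmetric measures satisfy \eqref{Herz} on every group. Our main result solves the problem for all locally compact groups.

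\begin{TheoA}
A locally compact group $\G$ is amenable if and only if \eqref{Herz} holds for all $1<p<\infty$. More precisely, if $\G$ is not amenable there exist a finitely supported probability measure $\mu$ and an exponent $p_0 < 2$ such that
$$p \, \mapsto \, \|\mu\|_{p \to p} \quad \mbox{is strictly increasing on} \quad [p_0,\infty).$$
\end{TheoA}

Let us describe the argument. After taking fractional powers, all the norms $\|\mu\|_{p \to p}$ are computed on the positive part of the unit sphere of $L_2$. Their derivative at $p=2$ is governed by the quantities
$$\int_\G \xi(s^{-1}x) \, \xi(x) \, \log \frac{\xi(s^{-1}x)}{\xi(x)} \, dx,$$
where $\xi$ is an approximate ground state of a symmetric random walk. We need one walk and one element $s$ for which this integral stays away from $0$, with a fixed sign, on \emph{all} approximate ground states. The difficulty is that nothing explicit is known about these functions on an arbitrary group. We first show that for a generic walk their coefficients converge to a single positive definite function $\psi$. Nonamenability then provides an element $s$ such that $\psi(s)$ is small and $\psi(s^2)$ is not close to $1$. This makes the integral positive on the functions $\xi + c \lambda_2(s) \xi$, for a suitable $c>0$. Finally, we build a second walk whose approximate ground states are all close to multiples of such functions.

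In Theorem A the exponent $p_0$ depends on $\G$, and the constant $1$ in \eqref{Herz} plays a role. Both restrictions disappear when we admit direct powers. Recall that on an amenable group all probability measures have norm $1$ on every $L_p$.

\begin{TheoB}
Let $\G$ be a nonamenable locally compact group and $1 < p \neq q < \infty$. Then
$$\sup_{n \ge 1} \ \sup_{\mu} \ \frac{\|\mu\|_{q \to q}}{\|\mu\|_{p \to p}} \, = \, \infty,$$
where $\mu$ runs over the finitely supported probability measures on $\G^n$. If $\G$ is discrete, every discrete group containing $\bigoplus_\N \G$ carries a nonnegative function which convolves $\ell_p$ boundedly and does not convolve $\ell_r$ for any $r \neq p$.
\end{TheoB}

The last assertion applies to the wreath product $\G \wr \Z$. Taking for $\G$ a nonamenable free Burnside group \cite{Ad}, we find the phenomenon of Lohou\'e and Pytlik in finitely generated groups without nonabelian free subgroups.

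Theorem A can also be expressed in terms of Banach algebras. Let $PF_p(\G)$ be the norm closure of $\lambda_p(L_1(\G))$, so that $PF_2(\G)$ is the reduced $\mathrm{C}^*$-algebra $\mathrm{C}^*_\lambda(\G)$.

\begin{CorC}
Let $\mathrm{P} \subset (1,\infty) \setminus \{2\}$ accumulate at $2$. The following are equivalent for a locally compact group $\G$\emph{:}
\begin{itemize}
\item[i)] $\G$ is amenable.
\item[ii)] $A(\G) \subset A_p(\G)$ contractively for all $p \in \mathrm{P}$.
\item[iii)] The identity of $L_1(\G)$ extends to a contraction $PF_p(\G) \to \mathrm{C}^*_\lambda(\G)$ for all $p \in \mathrm{P}$.
\item[iv)] $\|\mu\|_{p \to p} = \|\mu\|_{p' \to p'}$ for all probability measures $\mu$ and all $p \in \mathrm{P}$.
\end{itemize}
\end{CorC}

We do not claim that the set-theoretic inclusion $A(\G) \subset A_p(\G)$ for one group $\G$, with no control of norms, forces amenability. Remark \ref{KS} describes an obstruction to that statement. Our proofs work for arbitrary nonsingular actions and will be given in that generality. Section \ref{SectFlux} contains the differentiation at $p=2$ and Section \ref{SectGround} is devoted to ground states. Theorem A and Corollary C are proved in Section \ref{SectA}, and Theorem B in Section \ref{SectB}.

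\section{{\bf Differentiation of convolution norms}} \label{SectFlux}

Let $\Gamma$ be a countable group acting by nonsingular transformations on a nonzero $\sigma$-finite measure space $(\mathrm{X},m)$. It acts on $L_p(\mathrm{X})$ by the positive isometries
$$\pi_p(s) f(x) \, = \, \Big( \frac{d s_* m}{dm}(x) \Big)^{\frac1p} f(s^{-1}x).$$
For $\mu \in \ell_1(\Gamma)$ put $\pi_p(\mu) = \sum_s \mu(s) \pi_p(s)$. The adjoint of this operator is $\pi_{p'}(\check \mu)$. We write $\pi = \pi_2$ and $s\xi = \pi(s) \xi$, and we let
$$\cS \, = \, \big\{ \xi \in L_2(\mathrm{X}) : \xi \ge 0, \ \|\xi\|_2 = 1 \big\}.$$
By the classical argument of Day \cite{Day}, $\Gamma$ fixes a mean on $L_\infty(\mathrm{X})$ if and only if $\pi$ has almost invariant unit vectors. These can then be chosen in $\cS$.

Fractional powers intertwine our representations: $\pi_p(s) (\xi^{2/p}) = (s\xi)^{2/p}$ for $\xi \ge 0$. This is the equivariance of the Mazur map, whose use for group actions is familiar from \cite{BFGM}. The norm of a positive operator is determined by nonnegative functions. Hence, for $\mu \ge 0$ and $-1 < t < 1$
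\begin{equation} \label{normformula}
\mathrm{N}_\mu(t) \, := \, \big\| \pi_{\frac{2}{1+t}}(\mu) \big\| \, = \, \sup_{\xi, \eta \in \cS} \ \sum_{g \in \Gamma} \mu(g) \int_{\mathrm{X}} (g\xi)^{1+t} \, \eta^{1-t} \, dm.
\end{equation}
In particular $\mathrm{N}_\mu$ is convex and bounded by $\|\mu\|_1$. As in the derivation of entropy inequalities from $L_p$ estimates by Hirschman and Gross \cite{Gr,Hi}, we shall differentiate at $t=0$. Given $a,b \ge 0$, set $\varphi(a,b) = ab \log (a/b)$, with $\varphi(a,b)=0$ when $ab=0$. For nonnegative $\xi,\eta \in L_2(\mathrm{X})$ define
$$\Phi(\xi,\eta) \, = \, \int_{\mathrm{X}} \varphi(\xi,\eta) \, dm.$$
The function $\varphi$ is antisymmetric and homogeneous of degree $2$. By homogeneity $\Phi(g\xi,g\eta) = \Phi(\xi,\eta)$, and therefore
\begin{equation} \label{antisym}
\Phi(g^{-1}\xi,\xi) \, = \, - \Phi(g\xi,\xi).
\end{equation}

\begin{lemma} \label{flux}
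Let $\xi,\eta \ge 0$ lie in the unit ball of $L_2(\mathrm{X})$. Then\emph{:}
\begin{itemize}
\item[i)] $|\Phi(\xi,\eta)| \le 1$.
\item[ii)] $\big| \int_{\mathrm{X}} \xi^{1+t} \eta^{1-t} dm - \langle \xi,\eta \rangle - t \, \Phi(\xi,\eta) \big| \le 4t^2$ for $|t| \le \frac12$.
\item[iii)] $|\Phi(\xi,\eta)| \le \frac12 \|\xi - \eta\|_2^2$ whenever $\xi,\eta \in \cS$.
\end{itemize}
Moreover, $\Phi$ is uniformly continuous on bounded sets.
\end{lemma}

\dem Given $a,b>0$, put $x = |\log (a/b)|$. Then $ab \le (a^2+b^2) e^{-x}$, and i) follows from $xe^{-x} \le \frac12$. Since $|e^y-1-y| \le \frac12 y^2 e^{|y|}$, we also have
$$\big| a^{1+t}b^{1-t} - ab - t \varphi(a,b) \big| \, \le \, \tfrac12 \, t^2 x^2 e^{-x/2} (a^2+b^2) \, \le \, 2t^2(a^2+b^2),$$
which gives ii). If $a \ge b$, the inequalities $1 - \frac{b}{a} \le \log \frac{a}{b} \le \frac12 ( \frac{a}{b} - \frac{b}{a} )$ yield
$$\big| \varphi(a,b) - \tfrac12 (a^2-b^2) \big| \, \le \, \tfrac12 (a-b)^2.$$
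By antisymmetry and continuity this holds for all $a,b \ge 0$. We get iii) by integration, because $\xi^2 - \eta^2$ has integral $0$.

Finally, let $\varepsilon>0$. As $\varphi$ is continuous and homogeneous, there is $\theta>0$ such that $|\varphi(z) - \varphi(w)| \le \varepsilon |z|^2$ for all $z,w \in \R_+^2$ with $|z-w| \le \theta |z|$. For the remaining pairs, both $|z|$ and $|w|$ are at most $(1 + \theta^{-1})|z-w|$. Thus we always have $|\varphi(z) - \varphi(w)| \le \varepsilon |z|^2 + C_\varepsilon |z-w|^2$, and the last assertion follows. \fin

By a \emph{walk} we mean a nonzero function $\sigma \in \ell_1(\Gamma)$ with $\sigma = \check \sigma \ge 0$. We do not normalize it. The operator $\pi(\sigma)$ is self-adjoint and preserves nonnegative functions, so its norm is the supremum of $\langle \pi(\sigma) \xi, \xi \rangle$ over $\cS$. We call $\xi \in \cS$ an \emph{$\varepsilon$-ground state} of $\sigma$ when
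$$\langle \pi(\sigma) \xi, \xi \rangle \, \ge \, \|\pi(\sigma)\| - \varepsilon.$$
A sequence $(\xi_k)$ in $\cS$ is \emph{maximizing} for $\sigma$ if $\langle \pi(\sigma) \xi_k, \xi_k \rangle \to \|\pi(\sigma)\|$. The next result reduces Theorem A to a statement about $L_2$.

\begin{proposition} \label{criterion}
Let $\sigma$ be a finitely supported walk and let $s \in \Gamma$ satisfy $\sigma(s)>0$. Assume there are $\varepsilon, \kappa > 0$ such that
$$\Phi(s\xi,\xi) \, \ge \, \kappa \quad \mbox{for every $\varepsilon$-ground state $\xi$ of $\sigma$.}$$
Then there is a finitely supported $\mu \ge 0$ with $\mathrm{N}_\mu(t) < \mathrm{N}_\mu(0)$ for all small $t>0$.
\end{proposition}

\dem We move the mass of $s$ to $s^{-1}$ and add a large mass at the identity. Namely, let
$$\gamma \, = \, \sigma + \sigma(s) \big( \delta_{s^{-1}} - \delta_s \big) \, \ge \, 0 \quad \mbox{and} \quad \mu \, = \, \delta_e + \tau \gamma,$$
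where $\tau>0$ will be small. Put $\omega = \|\pi(\sigma)\|$ and $B = \|\gamma\|_1$. For $\xi \in \cS$ we have $\langle \pi(\gamma) \xi,\xi \rangle = \langle \pi(\sigma) \xi,\xi \rangle$, whence $\mathrm{N}_\mu(0) \ge 1 + \tau \omega$. Say that $(\xi,\eta) \in \cS \times \cS$ is a good pair if
$$\langle \pi(\mu) \xi,\eta \rangle \, \ge \, \mathrm{N}_\mu(0) - \tau^2.$$
Given a good pair, write $D = \|\xi - \eta\|_2$ and $E = \omega - \langle \pi(\sigma) \xi,\xi \rangle \ge 0$. Then
$$1 + \tau \omega - \tau^2 \, \le \, \langle \xi,\eta \rangle + \tau \langle \pi(\gamma) \xi,\eta \rangle \, \le \, 1 - \tfrac12 D^2 + \tau (\omega - E + BD).$$
In other words $\frac12 D^2 + \tau E \le \tau B D + \tau^2$. It follows that $D \le (2B+2) \tau$ and $E \le BD + \tau$. In particular, $\xi$ is an $\varepsilon$-ground state of $\sigma$ when $\tau$ is small. By \eqref{antisym} and the symmetry of $\sigma$
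$$\sum_{g \in \Gamma} \gamma(g) \Phi(g\xi,\xi) \, = \, -2 \sigma(s) \Phi(s\xi,\xi) \, \le \, -2\sigma(s) \kappa.$$
Now Lemma \ref{flux} iii) and the uniform continuity of $\Phi$ give
$$\sum_{g \in \Gamma} \mu(g) \Phi(g\xi,\eta) \, = \, \Phi(\xi,\eta) + \tau \sum_{g \in \Gamma} \gamma(g) \Phi(g\xi,\eta) \, \le \, -2 \tau \sigma(s) \kappa + o(\tau)$$
as $\tau \to 0$, uniformly over good pairs. We fix $\tau$ so that the right hand side is at most $- \tau \sigma(s) \kappa$.

Insert Lemma \ref{flux} ii) in \eqref{normformula}. We use the estimate above for good pairs and Lemma \ref{flux} i) for all the others. For $0 < t \le \frac12$ this yields
$$\mathrm{N}_\mu(t) \, \le \, \mathrm{N}_\mu(0) + \max \big\{ -t \tau \sigma(s) \kappa, \ -\tau^2 + t \|\mu\|_1 \big\} + 4t^2 \|\mu\|_1,$$
which is less than $\mathrm{N}_\mu(0)$ when $t$ is small. \fin

\section{{\bf Ground states of generic walks}} \label{SectGround}

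We begin by choosing a walk whose approximate ground states all have the same coefficients in the limit. We use Mazur's theorem: a continuous convex function on a separable real Banach space is G\^ateaux differentiable on a dense set. See \cite[Theorem 1.20]{Ph}.

\begin{lemma} \label{generic}
There exist a walk $\alpha$ and a positive definite function $\psi: \Gamma \to [0,1]$ such that every maximizing sequence $(\xi_k)$ for $\alpha$ satisfies
$$\lim_{k \to \infty} \langle g \xi_k, \xi_k \rangle \, = \, \psi(g) \quad \mbox{for all} \quad g \in \Gamma.$$
\end{lemma}

\dem Fix a strictly positive walk $\alpha_0$. On the space of real symmetric functions in $c_0(\Gamma)$ consider $F(x) = \|\pi(\alpha_0(1+x))\|$, where the product is pointwise. This function is convex and continuous. Pick a point of G\^ateaux differentiability with $\|x\|_\infty<1$ and let $\alpha = \alpha_0(1+x)$. If $(\xi_k)$ is maximizing for $\alpha$, then for every direction $y$ and every $h \in \R$
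$$F(x+hy) \, \ge \, F(x) + \limsup_{k \to \infty} \, h \, \langle \pi(\alpha_0 y) \xi_k,\xi_k \rangle.$$
Letting $h \to 0$ from both sides, we see that $\langle \pi(\alpha_0 y) \xi_k,\xi_k \rangle$ converges to the derivative of $F$ in the direction $y$. Take for $y$ the indicator function of $\{g,g^{-1}\}$. Since $\langle g\xi_k,\xi_k \rangle = \langle g^{-1} \xi_k,\xi_k \rangle$, these numbers have a limit $\psi(g)$ which does not depend on the sequence. The remaining properties of $\psi$ pass to the limit. \fin

The following lemma is the only place where nonamenability enters the proof of Theorem A. It is an asymptotic form of the elementary fact that groups of exponent two are abelian.

\begin{lemma} \label{squares}
Assume that $\Gamma$ fixes no mean on $L_\infty(\mathrm{X})$, and let $\psi$ be as above. Then there exist $\theta>0$ and a sequence $(s_n)$ in $\Gamma$ such that
$$\lim_{n \to \infty} \psi(s_n) = 0 \quad \mbox{and} \quad \sup_{n \ge 1} \psi(s_n^2) < 1 - \theta.$$
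\end{lemma}

\dem Some finite symmetric set containing $e$ has no almost invariant vectors in $L_2(\mathrm{X})$. Let $\ell$ be its cardinality and $\beta$ the uniform probability measure on it. By uniform convexity, $r = \|\pi(\beta)\|<1$. The definition of $\psi$ gives
\begin{equation} \label{decay}
\sum_{g \in \Gamma} \beta^{*j}(g) \, \psi(agb) \, \le \, r^j \quad \mbox{for all} \quad a,b \in \Gamma \ \mbox{ and } \ j \ge 1.
\end{equation}
Sum this over $a,b$ in a finite set and recall that $\psi \ge 0$. Exhausting $\Gamma$ by finite sets, we find a sequence $(g_n)$ with
$$\lim_{n \to \infty} \psi(a g_n b) \, = \, 0 \quad \mbox{for all} \quad a,b \in \Gamma.$$

Suppose the assertion is false. Then $\psi(s_n) \to 0$ always implies $\psi(s_n^2) \to 1$. Let $\rho$ be the unitary representation with cyclic unit vector $u$ and $\psi(g) = \langle \rho(g) u,u \rangle$. Taking $s_n = b^{-1} a g_n b$, we obtain $\rho(ag_n)^2 \rho(b) u \to \rho(b) u$ for all $a,b \in \Gamma$. Hence $\rho(ag_n)^2$ converges strongly to the identity for each $a$.

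Write $v_n \sim v_n'$ when $\|v_n - v_n'\| \to 0$. Applying the last statement to $a$ and then to $e$, we get for every fixed vector $w$
$$\rho(a) \rho(g_n) w \, \sim \, \rho(g_n^{-1}) \rho(a^{-1}) w \, \sim \, \rho(g_n) \rho(a^{-1}) w.$$
We use this relation for $ab$, for $b$ and for $a$ to deduce
$$\rho(g_n) \rho(b^{-1}a^{-1}) w \, \sim \, \rho(ab) \rho(g_n) w \, \sim \, \rho(a) \rho(g_n) \rho(b^{-1}) w \, \sim \, \rho(g_n) \rho(a^{-1}b^{-1}) w.$$
Since $\rho(g_n)$ is unitary, $\rho(\Gamma)$ is abelian. Therefore $\psi = 1$ on $[\Gamma,\Gamma]$.

Let $\bar \beta$ be the image of $\beta$ in the abelian group $\Gamma / [\Gamma,\Gamma]$. The support of $\bar \beta^{*j}$ has at most $(j+1)^\ell$ points. By \eqref{decay}, the nonnegativity of $\psi$ and the Cauchy--Schwarz inequality
$$r^{2j} \, \ge \, \beta^{*2j} \big( [\Gamma,\Gamma] \big) \, = \, \| \bar \beta^{*j} \|_2^2 \, \ge \, (j+1)^{-\ell}.$$
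This is impossible for large $j$. \fin

\section{{\bf The converse theorem}} \label{SectA}

We now produce the walk required by Proposition \ref{criterion}. The first step is to find vectors on which $\Phi$ has a definite sign.

\begin{lemma} \label{twostep}
Given $\theta>0$, put $c = e^{-3/\theta}$. There exists $\varepsilon>0$ with the following property. If $\xi \in \cS$ and $s \in \Gamma$ satisfy $\langle s\xi,\xi \rangle < \varepsilon$ and $\langle s^2 \xi,\xi \rangle < 1 - \theta$, then
$$\Phi(s\zeta,\zeta) \, \ge \, c \quad \mbox{for} \quad \zeta = \xi + c \, s\xi.$$
\end{lemma}

\dem Write $v = s\xi$ and $w = s^2\xi$, so that $\Phi(s\zeta,\zeta) = \Phi(v + cw, \xi + cv)$. On the set $\mathrm{A} = \{v > \xi + w\}$ we have $(\xi+w)^2 \le v(\xi+w)$, and on its complement $v^2 \le v(\xi+w)$. Thus
$$\int_{\mathrm{A}} (\xi+w)^2 \, dm + \int_{\mathrm{X} \setminus \mathrm{A}} v^2 \, dm \, \le \, \langle v, \xi + w \rangle \, < \, 2 \varepsilon.$$
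Let $v'$ be the restriction of $v$ to $\mathrm{A}$, and let $\xi', w'$ be the restrictions of $\xi, w$ to $\mathrm{X} \setminus \mathrm{A}$. Each of them is within $\sqrt{2\varepsilon}$ of the original function. Integrating separately over $\mathrm{A}$ and its complement, we find
$$\Phi(v' + cw', \xi' + cv') \, = \, c \log (1/c) \big( \|v'\|_2^2 - \langle w',\xi' \rangle \big) + c \, \Phi(w',\xi').$$
By Lemma \ref{flux} i), this is at least $\frac{3c}{\theta} (\theta - 2\varepsilon) - c$, which tends to $2c$ as $\varepsilon \to 0$. The uniform continuity of $\Phi$ completes the argument. \fin

The second step turns the vectors $\xi + c \, s\xi$ into ground states.

\begin{lemma} \label{newwalk}
Let $\alpha$ be a finitely supported walk, $s \in \Gamma$, $0<c<1$ and $\varepsilon>0$. Put $V = 1 + c\pi(s)$. Then there is a finitely supported walk $\sigma$ with $\sigma(s)>0$ and the following property. For every maximizing sequence $(\zeta_k)$ for $\sigma$, there are $\varepsilon$-ground states $\xi_k$ of $\alpha$ such that
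$$\lim_{k \to \infty} \Big\| \zeta_k - \frac{V\xi_k}{\|V\xi_k\|_2} \Big\|_2 \, = \, 0.$$
\end{lemma}

\dem Let $\beta = \frac12 (\delta_e + \alpha / \|\pi(\alpha)\|)$ and $T = \pi(\beta)$. Then $T$ is positive semidefinite and has norm $1$. Given an integer $j \ge 1$, define
$$\sigma \, = \, (\delta_e + c\delta_s) * \beta^{*2j} * (\delta_e + c \delta_{s^{-1}}).$$
This is a finitely supported walk with $\sigma(s) \ge c \, 4^{-j}$ and $\pi(\sigma) = V T^{2j} V^*$. As $V$ is bounded below by $1-c$, we have
$$\omega \, := \, \|\pi(\sigma)\| \, = \, \|VT^j\|^2 \, \ge \, (1-c)^2.$$
Let $(\zeta_k)$ be maximizing for $\sigma$. Then $\pi(\sigma) \zeta_k - \omega \zeta_k \to 0$, so the nonnegative functions $y_k = T^{2j} V^* \zeta_k$ satisfy
$$V y_k - \omega \zeta_k \to 0 \quad \mbox{and} \quad \liminf_{k \to \infty} \|y_k\|_2 \, \ge \, \tfrac12 (1-c)^2.$$
Hence the asserted convergence holds with $\xi_k = y_k / \|y_k\|_2$. On the other hand, $x^{2j}(1-x) \le \frac{1}{2j}$ on $[0,1]$, and so $\|(1-T) y_k\|_2 \le 1/j$. Consequently
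\begin{eqnarray*}
\limsup_{k \to \infty} \Big( \|\pi(\alpha)\| - \langle \pi(\alpha) \xi_k,\xi_k \rangle \Big) & = & 2 \|\pi(\alpha)\| \limsup_{k \to \infty} \big\langle (1-T) \xi_k,\xi_k \big\rangle \\ & \le & \frac{4 \|\pi(\alpha)\|}{(1-c)^2 j}.
\end{eqnarray*}
Choose $j$ so that the last quantity is less than $\varepsilon$. Then all but finitely many $\xi_k$ are $\varepsilon$-ground states of $\alpha$, and we replace the others by arbitrary $\varepsilon$-ground states. \fin

\begin{theorem} \label{actions}
Assume that $\Gamma$ fixes no mean on $L_\infty(\mathrm{X})$. Then there exist a finitely supported probability measure $\mu$ on $\Gamma$ and $p_0<2$ such that $p \mapsto \|\pi_p(\mu)\|$ is strictly increasing on $[p_0,\infty)$.
\end{theorem}

\dem Take $\alpha$ and $\psi$ from Lemma \ref{generic}, then $\theta$ from Lemma \ref{squares}, and then $c$ and $\varepsilon$ from Lemma \ref{twostep}. Fix $s \in \Gamma$ with $\psi(s) < \varepsilon$ and $\psi(s^2) < 1-\theta$. By Lemma \ref{generic} there is $\varepsilon_1>0$ such that
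\begin{equation} \label{twoconditions}
\langle s\xi,\xi \rangle < \varepsilon \quad \mbox{and} \quad \langle s^2 \xi,\xi \rangle < 1-\theta
\end{equation}
for all $3\varepsilon_1$-ground states $\xi$ of $\alpha$. Let $\alpha'$ be a finitely supported walk with $\|\alpha - \alpha'\|_1 \le \varepsilon_1$. Every $\varepsilon_1$-ground state $\xi$ of $\alpha'$ is a $3\varepsilon_1$-ground state of $\alpha$, so it satisfies \eqref{twoconditions}. Put $V = 1 + c\pi(s)$ and note that $\|V\| \le 2$. For such $\xi$, Lemma \ref{twostep} and homogeneity give
$$\Phi(s\zeta,\zeta) \, \ge \, \frac{c}{4} \quad \mbox{with} \quad \zeta = \frac{V\xi}{\|V\xi\|_2}.$$

Let $\sigma$ be the walk obtained by applying Lemma \ref{newwalk} to $(\alpha',s,c,\varepsilon_1)$. By uniform continuity, $\liminf_k \Phi(s\zeta_k,\zeta_k) \ge c/4$ for every maximizing sequence $(\zeta_k)$ for $\sigma$. Hence there is $\varepsilon_2>0$ such that $\Phi(s\zeta,\zeta) \ge c/5$ for all $\varepsilon_2$-ground states $\zeta$ of $\sigma$. Proposition \ref{criterion} now provides a finitely supported $\mu \ge 0$ and $0 < t_1 < 1$ with $\mathrm{N}_\mu(t_1) < \mathrm{N}_\mu(0)$. We normalize $\mu$ to have mass $1$.

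Let $t_0$ be the smallest point where $\mathrm{N}_\mu$ attains its minimum over $[0,t_1]$. Then $t_0>0$, and by convexity $\mathrm{N}_\mu$ is strictly decreasing on $(-1,t_0]$. This is the assertion with $p_0 = 2/(1+t_0)$. \fin

\demof{Theorem A} Amenable groups satisfy \eqref{Herz} by \cite{Herz}. Assume that $\G$ is not amenable. Amenability is preserved by directed unions, so $\G$ has a nonamenable compactly generated open subgroup $\G_0$. The space $L_p(\G)$ is an $\ell_p$-sum of copies of $L_p(\G_0)$ indexed by right cosets. Hence measures on $\G_0$ have the same convolution norms in both groups, and we may assume that the Haar measure of $\G$ is $\sigma$-finite.

The set of means on $L_\infty(\G)$ is weak-$*$ compact. Therefore some finitely generated subgroup $\Gamma \subset \G$, not necessarily closed, fixes no mean. Apply Theorem \ref{actions} to the action of $\Gamma$ on $\mathrm{X} = \G$ by left translations. The resulting measure violates \eqref{Herz} for every $p_0 \le p < 2$. \fin

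\demof{Corollary C} If $\G$ is amenable, ii) and iii) are Herz's theorem and both norms in iv) equal $1$. Otherwise, let $\mu$ and $p_0$ be given by Theorem A and pick $p \in \mathrm{P}$ between $p_0$ and $p_0'$. Then iv) fails by strict monotonicity. Moreover \eqref{Herz} fails at $p$, for $\mu$ if $p<2$ and for $\check \mu$ if $p>2$.

It remains to check that each of ii) and iii) implies \eqref{Herz} at $p$ for all bounded measures $\nu$. For ii) this follows from the identity
$$\|\nu\|_{p \to p} \, = \, \sup \Big\{ \Big| \int_\G u \, d\nu \Big| : \|u\|_{A_p(\G)} \le 1 \Big\}.$$
For iii), let $(f_i)$ be an approximate identity of probability densities. Then we have $\|\nu * f_i\|_{2 \to 2} \le \|\nu * f_i\|_{p \to p} \le \|\nu\|_{p \to p}$, and $\lambda_2(\nu * f_i) \to \lambda_2(\nu)$ strongly. \fin

\begin{remark}
The converse of Theorem \ref{actions} also holds. If $\Gamma$ fixes a mean and $\mu$ is a probability measure, the convex function $\mathrm{N}_\mu \le 1$ takes the value $1$ at $t=0$, so it is constant. For $\mathrm{X} = \Gamma/\Lambda$ we obtain a characterization of co-amenable subgroups $\Lambda$ by the $\ell_p$ norms of the quasi-regular representation.
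\end{remark}

\begin{remark} \label{KS}
If $\G$ is discrete, testing on $\delta_e$ gives $\|\mu\|_{\ell_p} \le \|\mu\|_{p \to p}$. Hence any discrete group with the Kunze--Stein property $\ell_p * \ell_2 \subset \ell_2$, for some $1<p<2$, satisfies \eqref{Herz} at $p$ up to a constant. An infinite group with this property is not amenable. A version of Theorem A allowing an arbitrary constant for each $p$ would thus exclude infinite discrete groups with this property for all $p<2$. We do not address that question.
\end{remark}

\section{{\bf Direct powers}} \label{SectB}

On $\ell_q^2$, the row $(1,1)$ has norm $2^{1/q'}$ and the corresponding column has norm $2^{1/q}$. This asymmetry is easy to reproduce in free groups. We shall see that high powers of any nonamenable action reproduce it approximately. We keep the notation of Section \ref{SectFlux} and assume that $\Gamma$ fixes no mean on $L_\infty(\mathrm{X})$.

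\begin{lemma} \label{pair}
There exist $g \in \Gamma$ and a finitely supported symmetric probability measure $\beta$ such that $\|\pi_q(\beta)\| = 1$ for all $1<q<\infty$ and
$$r \, := \, \big\| \pi(\beta) \pi(g) \pi(\beta) \big\| \, < \, 1.$$
\end{lemma}

\dem By weak-$*$ compactness, a subgroup fixes a mean as soon as all its finitely generated subgroups do. Adding generators one at a time, we find a finitely generated subgroup $\Lambda$ which fixes a mean and an element $g$ such that $\langle \Lambda, g \rangle$ does not. Let $\Lambda_j$ be the group generated by the conjugates $g^i \Lambda g^{-i}$ with $0 \le i \le j$.

Suppose that every $\Lambda_j$ fixes a mean. Then so do their conjugates, and hence so does the group generated by all $g^i \Lambda g^{-i}$ with $i \in \Z$. The means fixed by this group form a nonempty $g$-invariant compact convex set. By the Markov--Kakutani theorem, $\langle \Lambda, g \rangle$ would fix a mean. Therefore there is a $j$ such that $\Hh = \Lambda_j$ fixes a mean and $\Lambda_{j+1} = \langle \Hh, g \Hh g^{-1} \rangle$ does not.

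Let $\beta$ be uniform on a finite symmetric generating set of $\Hh$ containing $e$. Then $\mathrm{N}_\beta(0) = 1$, so $\mathrm{N}_\beta \equiv 1$ by convexity. If $r=1$, there are unit vectors $\xi_k$ with $\|\pi(\beta) \pi(g) \pi(\beta) \xi_k\|_2 \to 1$. By uniform convexity, first $(\xi_k)$ and then $(g\xi_k)$ are almost invariant under $\Hh$. Thus $(g \xi_k)$ is almost invariant under both $g \Hh g^{-1}$ and $\Hh$, a contradiction. \fin

Let $\Gamma^n$ act on $\mathrm{X}^n$ coordinatewise. We still write $\pi_q$ for the associated representations. With $g$ and $\beta$ as in Lemma \ref{pair}, set
$$\beta_n = \beta^{\otimes n}, \qquad g_n = (g,\ldots,g), \qquad \mu_n = \beta_n * (\delta_e + \delta_{g_n}).$$
By Fubini's theorem, norms of operators on $L_q$ spaces are multiplicative under tensor products. In particular $\|\pi_q(\beta_n)\|=1$, and $Q = \pi(\beta_n)$ satisfies $\|Q \pi(g_n^{\pm 1}) Q\| = r^n$.

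\begin{proposition} \label{row}
For every $1<q<\infty$ we have
$$\lim_{n \to \infty} \|\pi_q(\mu_n)\| \, = \, 2^{1/q'}.$$
\end{proposition}

\dem Put $k = q'$. The adjoint of $\pi_q(\mu_n)$ maps a nonnegative unit vector $f \in L_k$ to $a+b$, where
$$a = \pi_k(\beta_n) f \quad \mbox{and} \quad b = \pi_k(g_n^{-1}) a.$$
Since $(a+b)^k \ge a^k + b^k$ and $\|\pi_k(\beta_n)\|=1$, we get $\|\pi_q(\mu_n)\| \ge 2^{1/k}$. For the upper estimate we distinguish two cases.

Assume first that $q \le 2$, so that $k \ge 2$. Let $\xi = f^{k/2}$. Jensen's inequality gives $a^{k/2} \le Q\xi$ and $b^{k/2} \le g_n^{-1} Q \xi$. Hence $\int (ab)^{k/2} \le r^n$. By H\"older's inequality, both $\int a^{k-1} b$ and $\int a b^{k-1}$ are at most $r^{2n/k}$. As $(a+b)^k \le a^k + b^k + C_k (a^{k-1}b + ab^{k-1})$, we conclude that
$$\|\pi_q(\mu_n)\|^k \, \le \, 2 + 2C_k \, r^{2n/k}.$$

Assume now that $q \ge 2$. Let $f \in L_q$ be a nonnegative unit vector and put $\xi = f^{q/2}$. The column $R: \eta \mapsto (Q\eta, Q g_n \eta)$ satisfies $\|RR^*\| \le 1 + r^n$, since the off-diagonal entries of $RR^*$ have norm $r^n$. Using Jensen's inequality again
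$$\|\pi_q(\beta_n) f\|_q^q + \|\pi_q(\beta_n) \pi_q(g_n) f\|_q^q \, \le \, \|Q\xi\|_2^2 + \|Qg_n\xi\|_2^2 \, \le \, 1 + r^n.$$
Therefore $\|\pi_q(\mu_n)\| \le 2^{1/q'} (1+r^n)^{1/q}$. In both cases the upper bound tends to $2^{1/q'}$. \fin

\demof{Theorem B} As in the proof of Theorem A, we may assume that Haar measure is $\sigma$-finite and choose a finitely generated subgroup $\Gamma \subset \G$ which fixes no mean on $L_\infty(\G)$. Proposition \ref{row} and duality give
$$\lim_{n \to \infty} \frac{\|\mu_n\|_{q \to q}}{\|\mu_n\|_{p \to p}} \, = \, 2^{\frac1p - \frac1q} \quad \mbox{and} \quad \lim_{n \to \infty} \frac{\|\check \mu_n\|_{q \to q}}{\|\check \mu_n\|_{p \to p}} \, = \, 2^{\frac1q - \frac1p}.$$
One of these limits exceeds $1$. Hence the ratio exceeds $1$ for some finitely supported probability measure on some $\G^n$. The tensor powers of this measure prove the first assertion.

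Let now $\G$ be discrete. Let $(q_j)$ list the rational numbers in $(1,\infty) \setminus \{p\}$, each of them infinitely often. By the first assertion there are finitely supported $\nu_j \ge 0$ on $\bigoplus_\N \G$ with
$$\|\nu_j\|_{p \to p} = 2^{-j} \quad \mbox{and} \quad \|\nu_j\|_{q_j \to q_j} \ge j.$$
These norms do not change in a larger discrete group. The function $\nu = \sum_j \nu_j$ convolves $\ell_p$. It dominates every $\nu_j$, so it convolves none of the spaces $\ell_{q_j}$. If it convolved $\ell_r$ for some $r \neq p$, the Riesz--Thorin theorem would give boundedness at a rational exponent strictly between $p$ and $r$. This contradiction proves the second assertion. \fin

\end{document}
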